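\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\DD}{{\mathbf D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Cyl}{{\rm Cyl}}
\newcommand{\Och}{{\rm Och}}
\newcommand{\sg}{{\rm sg}}
\newcommand{\sign}{{\rm sign}}
\newcommand{\Sym}{{\rm Sym}}

\begin{document}
\title{Small resolutions and topological characteristic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
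\begin{abstract}
We prove that a rational linear combination of Chern numbers of a small resolution is determined by the oriented homeomorphism type of the underlying singular projective variety if and only if it is a combination of the Euler characteristic and the signature. This settles, in every dimension, the topological form of a problem of Goresky and MacPherson. In particular the Ochanine elliptic genus, which is independent of the small resolution and is topological for smooth varieties, is not topological for singular ones. Thus the Hodge index theorem for singular varieties has no elliptic extension, and the $L$-classes are characterized by their topological invariance. The main step is a construction of homeomorphic projective fourfolds whose small resolutions are spin manifolds with different $\widehat A$-genera.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\msn
The $\chi_y$-genus of a smooth complex projective variety is a combination of its Chern numbers, and two of its values can be read off from the cohomology ring. These are the Euler characteristic at $y=-1$ and, by the Hodge index theorem, the signature at $y=1$, see \cite{Hi}. Goresky and MacPherson \cite{GM1} extended the signature and the $L$-class to singular varieties by topological means, and Cappell and Shaneson \cite{CS} extended them to self-dual complexes. On the algebraic side, Brasselet, Sch\"urmann and Yokura \cite{BSY} constructed Hirzebruch classes of singular varieties, and conjectured a comparison with the $L$-class at $y=1$.
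\sk
For $\Q$-homology manifolds this comparison is due to Fern\'andez de Bobadilla and Pallar\'es \cite{FP} in the projective case, and to these authors and Saito \cite{FPS} in the compact case. The latter paper assigns to each mixed Hodge module a cobordism class of self-dual complexes. Tan \cite{Ta} has recently shown that the $L$-class of this cobordism class is always the Hirzebruch class at $y=1$. So the Hodge index theorem now holds for all compact varieties, even at the level of characteristic classes.
\sk
For smooth varieties, however, the signature is far from the end of the matter. Every Pontryagin number is an oriented homeomorphism invariant by Novikov \cite{No}, and Kotschick \cite{Ko}, answering a question of Hirzebruch, showed that these and the Euler characteristic span all the topologically invariant Chern numbers. It remains to know how much of this survives in the presence of singularities.
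\sk
Goresky and MacPherson \cite{GM3} asked which characteristic numbers can be defined for singular varieties, the test being compatibility with small resolutions. Recall that a resolution $\pi:Y\to X$ is {\it small} if
$${\rm codim}\,\{z\in X\mid\dim\pi^{-1}(z)\ges j\}>2j\quad(\forall\,j>0).$$
Then $H^*(Y,\Q)={\rm IH}^*(X,\Q)$ together with the intersection pairings, and the right-hand side is a topological invariant of $X$, see \cite{GM2}. We say that a rational linear combination $\varphi$ of Chern numbers of $n$-folds is {\it topological} if $\varphi[Y]=\varphi[Y']$ whenever $Y\to X$ and $Y'\to X'$ are small resolutions of normal projective $n$-folds and there is an orientation-preserving homeomorphism $X\cong X'$. The Euler characteristic and the signature are topological by what was just said.
\sk
Totaro \cite{To1} proved that a Chern number which is independent of the small resolution must factor through the complex elliptic genus. Conversely this genus is independent of the small resolution, by \cite{To1} combined with \cite{BL} or \cite{Wan}. Comparing with the theorem of Kotschick, one is left with the Euler characteristic and the Ochanine genus \cite{Oc}
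$$\Och[Y]\in\Q[\delta,\ep],$$
which is the signature for $\delta=\ep=1$ and the $\widehat A$-genus for $\delta=-\tfrac18$, $\ep=0$. It depends only on the variety $X$, and it is a homeomorphism invariant when $X$ is smooth. So one could hope for a topological construction of it for singular varieties, that is, for an elliptic Hodge index theorem. (See also \cite{To2} for a related question on real analytic spaces.) We show that there is none.
\msn
{\bf Theorem~1.} {\it In every dimension, a rational linear combination of Chern numbers is topological if and only if it is a linear combination of the Euler characteristic and the signature.}
\ms
Thus the two values of the $\chi_y$-genus mentioned at the beginning exhaust the topological Chern numbers of singular varieties. For homology classes we get the following.
\msn
{\bf Corollary~1.} {\it Let $\varphi\in\Q[c_1,c_2,\dots]$ be homogeneous of degree $k>0$, where $\deg c_j=j$. Assume that the classes
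$$\pi_*\bigl(\varphi(TY)\cap[Y]\bigr)\in H_*(X,\Q)$$
are preserved by all orientation-preserving homeomorphisms between normal projective varieties $X$ endowed with small resolutions $\pi:Y\to X$. Then $\varphi$ is a multiple of the Hirzebruch $L$-polynomial of that degree. In particular $\varphi=0$ if $k$ is odd.}
\ms
Theorem~1 is deduced from the theorems of Kotschick and Totaro together with the following, whose proof occupies most of this paper.
\msn
{\bf Theorem~2.} {\it For any $q\ges2$, there are $q$ normal projective fourfolds $X_i$ with small resolutions $Y_i\to X_i$ having the following properties.
\sk\noindent
{\rm(a)} The $X_i$ are mutually homeomorphic by orientation-preserving homeomorphisms.
\sk\noindent
{\rm(b)} The $Y_i$ are simply connected and spin, and $\Och[Y_i]-\Och[Y_j]$ is a nonzero rational multiple of $\delta^2-\ep$ for $i\ne j$. Hence their $\widehat A$-genera are distinct, and so are the numbers $p_1^2[Y_i]$.}
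\msn
{\bf Corollary~2.} {\it There is no lifting of the $L$-class of projective fourfolds to rational intersection cohomology which is invariant under orientation-preserving homeomorphisms and agrees with the $L$-class of small resolutions.}
\ms
The singular locus of $X_i$ is a curve. This is unavoidable in dimension 4, see Remark~2.6 below. In the next even dimension, isolated singularities are enough.
\msn
{\bf Theorem~3.} {\it For any $q\ges2$, there are $q$ normal projective sixfolds with isolated singularities which are mutually homeomorphic by orientation-preserving homeomorphisms, and have small resolutions with distinct $\widehat A$-genera.}
\ms
The idea of the proof of Theorem~2 is as follows. Let $S\subset Y$ be the exceptional surface of a small resolution of a fourfold $X$. Its class vanishes both on the smooth part of $X$ and in $H_4(X)$. So neither the theorem of Novikov nor the $L$-class of $X$ can detect a change of $p_1(Y)$ by a multiple of $[S]$. If
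$$S\cdot S=0,\qquad p_1(Y)\cdot S\ne0,\leqno(1)$$
such a change does alter $p_1^2[Y]$. We find a toric fourfold satisfying (1) in which, moreover, $[S]$ is a polynomial in the classes of Cartier divisors on the {\it singular} variety. The change can then be produced algebraically, by varying the multidegrees of complete intersections. It can also be produced topologically, without affecting $X$, by inserting a suitable $h$-cobordism around the singular curve. A theorem of Kreck allows us to match the two operations.
\sk
Several ingredients are borrowed from the smooth case. Complete intersections whose multidegrees have equal power sums were used by Libgober and Wood \cite{LW}, and their classification by bordism is due to Kreck and Traving, see \cite{Kr}. The secondary variation of Pontryagin classes under diffeomorphisms homotopic to the identity goes back to Sullivan \cite{Su}, and normal invariants which change the $\widehat A$-genus but not the signature appear in \cite{HSS}. Homeomorphic singular varieties with different weight filtrations were found by Steenbrink and Stevens \cite{SS}.
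\sk
Note that our resolutions are not crepant. We do not decide whether the Ochanine genus is topological within the smaller class of Gorenstein varieties admitting small resolutions.
\sk
Section~1 contains the tools from cobordism and surgery, and an arithmetic lemma. Section~2 contains the construction of the examples and the proofs of the above statements.
\msn
{\bf Conventions.} (i) Varieties are irreducible, defined over ${\mathbb C}$, and carry the classical topology and the complex orientation. Resolutions are projective. A divisor and its cohomology class are denoted by the same symbol.
\sk
(ii) In topological arguments, vector bundles and their isomorphisms are stable, so that virtual bundles are allowed. A map is $n$-{\it connected} if it is bijective on $\pi_j$ for $j<n$ and surjective on $\pi_n$. We put $I:=[0,1]$, and denote by $cM$ the cone on $M$ and by $\Cyl(p)$ the mapping cylinder of $p$.

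\bs\bs
\vbox{\centerline{\bf 1. Preliminaries}
\bsn
We state the known results to be used, and prove two auxiliary assertions.}
\msn
{\bf 1.1.~Chern numbers.} For a complex vector bundle, let $s_j:=j!\,{\rm ch}_j$ be the $j$-th power sum of the Chern roots. For $j$ even this is a polynomial in the Pontryagin classes; for instance $s_2=p_1$. A multiplicative characteristic class with constant term 1 has the form
$$\varphi=\exp\bigl(\textstyle\sum_{j>0}\,a_js_j\bigr).\leqno(1.1.1)$$
For the total Chern class, $a_j=(-1)^{j-1}/j$. For the Ochanine class, $a_j=0$ if $j$ is odd, and
$$a_2=\frac{\delta}{3},\qquad a_4=\frac{2\delta^2-9\ep}{90},\qquad a_6=\frac{8\delta^3+54\,\delta\ep}{2835}.\leqno(1.1.2)$$
These are the coefficients of $\log(z/f(z))$, where $f=z+\cdots$ is the solution of the equation $(f')^2=1-2\delta f^2+\ep f^4$. Setting $\delta=\ep=1$, we get the $L$-class.
\sk
The rational cobordism rings $\Om^U_*\otimes\Q$ and $\Om^{SO}_*\otimes\Q$ are polynomial rings, with one generator of real dimension $2n$ for each $n>0$ and each even $n>0$ respectively. A class can serve as such a generator if and only if its number $s_n$ is nonzero.
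\msn
{\bf Theorem~1.1a} (\cite{Ko}). {\it A rational linear combination of Chern numbers is an oriented diffeomorphism invariant of smooth projective varieties if and only if it is a linear combination of the Euler characteristic and Pontryagin numbers.}
\ms
Two smooth projective varieties are related by a {\it classical flop} if they are the two small resolutions of a projective variety which, along its singular locus, is locally the product of a threefold node and a smooth variety.
\msn
{\bf Theorem~1.1b} (\cite{To1}). {\it The differences of varieties related by classical flops span an ideal of $\Om^U_*\otimes\Q$, and the quotient by this ideal is a polynomial ring with generators of complex dimensions $1,2,3,4$.}
\ms
In particular, this ideal contains an element with $s_n\ne0$ for every $n\ges5$.
\msn
{\bf 1.2.~Bordism and diffeomorphism.} Let $B$ be a simply connected finite complex with an oriented real vector bundle $\tau$. A $(B,\tau)$-{\it structure} on a compact smooth manifold $W$ consists of a map $f:W\to B$ and an isomorphism $TW\cong f^*\tau$. The bordism group $\Om_{2n}(B,\tau)$ of closed $2n$-manifolds with such structures is a homotopy group of the Thom spectrum of $-\tau$. By the Thom isomorphism and the Atiyah-Hirzebruch spectral sequence, we have
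$$\#\,{\rm Ker}\bigl(\Om_{2n}(B,\tau)\to H_{2n}(B,\Z)\bigr)\les\kappa_{2n}(B):=\prod_{j=1}^{2n}\#H_{2n-j}(B,\pi_j^s),\leqno(1.2.1)$$
where the $\pi_j^s$ are the stable homotopy groups of spheres. This bound is finite, and it is essential for us that it is {\it independent of} $\tau$.
\msn
{\bf Theorem~1.2} (\cite{Kr}). {\it Let $n\ges4$ be even. Let $W,W'$ be compact $2n$-manifolds with $(B,\tau)$-structures whose maps to $B$ are $n$-connected, and let $\partial W\cong\partial W'$ be a diffeomorphism preserving the structures. Assume that $\chi(W)=\chi(W')$, that $W$ has four copies of $S^n\times S^n$ as connected summands, and that
$$[W\cup_{\partial}-W']=0\quad\hbox{in}\,\,\,\Om_{2n}(B,\tau).$$
Then the diffeomorphism of the boundaries extends to an orientation-preserving diffeomorphism $W\cong W'$.}
\ms
This combines the stable classification \cite[Thm.~2]{Kr} with cancellation of $S^n\times S^n$, for which see \cite[Thm.~5]{Kr} or \cite[Sect.~6]{GR}. (Fewer than four summands would suffice.)
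\msn
{\bf 1.3.~Twisted collars.} Let $E$ be a closed oriented manifold, and $O$ the stable orthogonal group. For $\beta\in[E,O]$, let $\eta_\beta$ be the trivial bundle on $E\times I$ with trivializations over the two ends which differ by $\beta$. Its characteristic classes of positive degree lie in $H^*(E\times I,E\times\partial I;\Q)$, where all products vanish. Hence
$$\sg(\beta):=\bigl\langle L(TE)\,(L(\eta_\beta)-1),[E\times I]\bigr\rangle\leqno(1.3.1)$$
is additive in $\beta$.
\sk
We use simply connected surgery as in \cite{Br}, \cite{Wal}. The group
$$\Nc(E):=[(E\times I,E\times\partial I),(G/O,*)]$$
is contravariant in $E$, and classifies up to normal bordism the degree one normal maps $\phi:V\to E\times I$ which are the identity over both ends. The bundle datum of such a map is an isomorphism
$$TV\cong\phi^*\bigl(T(E\times I)\oplus\eta_\beta\bigr)\leqno(1.3.2)$$
which is the identity over both ends, for some $\beta$. This gives a natural homomorphism $\Nc(E)\to[E,O]$. Its cokernel is finite, since the homotopy groups of $G$ are finite. If $V$ is closed up by attaching a cylinder $E\times I$, the resulting manifold has signature $\sg(\beta)$ by the signature theorem.
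\msn
{\bf Proposition~1.3.} {\it Let $p:E\to C$ be a smooth fiber bundle of closed oriented manifolds with simply connected fiber $M$. Let $\gamma\in\Nc(E)$ have image $\beta\in[E,O]$ with $\sg(\beta)=0$. Assume one of the following.
\sk\noindent
{\rm(i)} $C$ is a point, $\dim M\ges7$, and $\dim M\equiv3$ mod $4$.
\sk\noindent
{\rm(ii)} $C$ is a connected surface, $\dim M=5$, and there is a trivialization $C_+\times M$ of $E$ over the complement $C_+$ of an open disc such that $\gamma|_{C_+\times M}$ is the pull-back of some $\gamma_M\in2\,\Nc(M)$.
\sk\noindent
Then there are a cobordism $V$ from $E$ to $E$ and a homotopy equivalence $\phi:V\to E\times I$, equal to the identity on both ends, with the following properties.
\sk\noindent
{\rm(a)} There is an isomorphism $TV\cong\phi^*T(E\times I)$ which is the identity at the first end and is given by $\beta$ at the second.
\sk\noindent
{\rm(b)} If $\Cyl(p)$ is attached to the second end, there is a homeomorphism $V\cup\Cyl(p)\cong\Cyl(p)$ which is the identity on the free end $E$.}
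\msn
{\it Proof.} We represent $\gamma$ by a suitable homotopy equivalence. Property (a) is then a restatement of (1.3.2).
\sk
In case (i) the surgery obstruction of $\gamma$ is $\sg(\beta)/8=0$. So $\gamma$ is represented by an $h$-cobordism $V$, which is a product. Then $V\cup cE$ is a cone on its free end, and (b) follows.
\sk
In case (ii) the surgery obstruction on $\Nc(M)$ is a homomorphism to $L_6(\Z)=\Z/2$, since the group law is given by stacking. So $\gamma_M$ is represented by a homotopy equivalence $V_M\to M\times I$. Let $\Delta\subset C$ be the closed disc complementary to $C_+$. By relative transversality, $\gamma$ is represented by a normal map of the form
$$V=(C_+\times V_M)\cup V_\Delta\,\to\,(C_+\times M\times I)\cup(\Delta\times M\times I).$$
The normal map $V_\Delta\to\Delta\times M\times I$ is a homotopy equivalence on the boundary, and has a simply connected target of dimension 8. Its surgery obstruction is one eighth of the difference of the signatures. This difference is $\sg(\beta)=0$ by Novikov additivity, because the map is a homotopy equivalence of pairs over the complement. After surgery in the interior of $V_\Delta$, we may thus assume that this map, and hence $\phi$, is a homotopy equivalence.
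\sk
By the $h$-cobordism theorem, $V_M$ is a product on its second end. By the relative version, the induced product structure on $\partial\Delta\times V_M$ extends to $V_\Delta$. The first fact gives a homeomorphism $V_M\cup cM\cong cM$ which is the identity on the free end $M$. Its product with $C_+$ defines the required homeomorphism over $C_+$. The second fact shows that the pair
$$\bigl(V_\Delta\cup(\Delta\times cM),\,\,(\Delta\times M)\cup(\partial\Delta\times(V_M\cup cM))\bigr),$$
with $\Delta\times M$ the free end, is homeomorphic to
$$\bigl(\Delta\times cM,\,\,(\Delta\times M)\cup(\partial\Delta\times cM)\bigr).$$
In the latter pair, and hence in both, the space is a cone on the subspace. The required homeomorphism is already prescribed between the subspaces, and we extend it by coning. This proves (b) and Proposition~1.3.
\msn
{\bf 1.4.~Multidegrees.} Let $\Lambda$ be a free abelian group with a finite basis. We call an element {\it positive} if all its coordinates are strictly positive.
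\msn
{\bf Lemma~1.4.} {\it Let $F_j\in\Sym^j(\Lambda\otimes\Q)$ for $1\les j\les J$. For any sufficiently divisible integer $m>0$, there are finite families $\DD^+,\DD^-$ of positive elements, with the same number of members, such that}
$$\prod_{D\in\DD^+}D=\prod_{D\in\DD^-}D,\qquad\sum_{D\in\DD^+}D^j-\sum_{D\in\DD^-}D^j=mF_j\quad(1\les j\les J).$$
\msn
{\it Proof.} Consider all pairs of families having the same number of members and the same product. The differences of their power sums form a subgroup of $\bigoplus_{j=1}^J\Sym^j\Lambda$, and we have to show that it has finite index. Fix $j$ and a positive $D$, and write
$$b(T)=\sum_\nu b_\nu T^\nu:=(T-1)^2\prod_{1\les i\les J,\,i\ne j}(T-2^i).$$
Put $|b_\nu|$ copies of $2^\nu D$ in $\DD^+$ or $\DD^-$ according to the sign of $b_\nu$. The two families have the same number of members and the same product, since $b(1)=b'(1)=0$. The difference of their $i$-th power sums is $b(2^i)D^i$, which for $1\les i\les J$ is nonzero exactly when $i=j$. Finally the powers $D^j$ span $\Sym^j(\Lambda\otimes\Q)$, as the positive elements are Zariski dense. This proves Lemma~1.4.

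\bs\bs
\vbox{\centerline{\bf 2. Proof of the main theorems and corollaries}
\bsn
Theorem~2 is proved in 2.1--2.4. The other statements are treated in 2.5--2.6.}
\msn
{\bf 2.1.~A toric fourfold.} Let $S_P:=\PP^1_x\times\PP^1_t$, with $x,t$ the hyperplane classes of the factors. Take line bundles $\Lc_1,\Lc_2$ with first Chern classes
$$\ell_1=-x+t,\qquad\ell_2=-3x-3t.$$
They satisfy the following, which corresponds to (1) in the introduction:
$$\ell_1\ell_2=0,\qquad\ell_1^2+\ell_2^2=16\,xt.\leqno(2.1.1)$$
Let $P$ be the fiber product over $S_P$ of the projective completions of $\Lc_1$ and $\Lc_2$. Let $u_j$ and $v_j$ be the zero divisor and the divisor at infinity of the $j$-th factor. We have
$$u_j=v_j+\ell_j,\qquad u_jv_j=0\qquad(j=1,2).\leqno(2.1.2)$$
We identify $S_P$ with the intersection of the zero divisors. Its normal bundle is $\Lc_1\oplus\Lc_2$, and its class $U:=u_1u_2$ satisfies $U|_{S_P}=0$ and $U^2=0$ by (2.1.1). Note that $P$ is spin, since $c_1(P)=-2x+2v_1+2v_2$.
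\sk
Put
$$H_1:=v_1+t,\qquad H_2:=v_2,\qquad H_3:=t.$$
These are base point free. Indeed, $H_1$ and $H_2$ are the tautological quotients of the globally generated bundles $\OO(t)\oplus\OO(x)$ and $\OO\oplus\OO(3x+3t)$ on $S_P$.
\msn
{\bf Lemma~2.1.} {\it {\rm(a)} The irreducible curves on which all the $H_j$ have degree $0$ are the lines $\PP^1_x\times\{{\rm pt}\}\subset S_P$.
\sk\noindent
{\rm(b)} The ideal of $H^*(P,\Q)$ generated by $U$ lies in the subalgebra generated by $H_1,H_2,H_3$.}
\msn
{\it Proof.} On a curve as in (a), the classes $v_1,v_2,t$ have degree 0. Then $x$ has positive degree, since $v_1+v_2$ is ample on the fibers of $P\to S_P$. So $u_1,u_2$ have negative degree by (2.1.2), and the curve lies in $S_P$. This gives (a).
\sk
By (2.1.1--2), the class $U$ belongs to the ideal $(v_1,v_2)$, and
$$v_1x=v_1^2+v_1t,\qquad v_2x=\tfrac13v_2^2-v_2t.$$
As $H^*(P,\Q)$ is generated by $x,t,v_1,v_2$, this ideal lies in the subalgebra generated by $t,v_1,v_2$. This gives (b).
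\ms
Let $N_P$ be a closed tubular neighborhood of $S_P$, with boundary $E_P$, and let $W_P$ be the closure of its complement. The projection $N_P\to\PP^1_t$ is a smooth fiber bundle. The fiber $M$ of $E_P\to\PP^1_t$ is an $S^3$-bundle over $S^2$, hence a simply connected 5-manifold. Set
$$\om_2:=7,\qquad\om_3:=-21x-18t,\qquad\om_4:=160\,xt,\leqno(2.1.3)$$
and $\om_j:=0$ for the other $j$. The reason for these numbers will be seen in 2.3.
\sk
The classes $U\om_j$ vanish on $N_P$ and on $W_P$. So they come from $H^{\rm odd}(E_P,\Q)$ by the Mayer-Vietoris sequence. Since the Chern character is a rational isomorphism, there are an integer $m>0$ and $\beta\in K^{-1}(E_P)$ such that the complex bundle $\theta$ of virtual rank 0 on $P$, obtained by gluing trivial bundles on $N_P$ and $W_P$ along $\beta$, satisfies
$$s_j(\theta)=m\,U\om_j\qquad(\forall\,j>0).\leqno(2.1.4)$$
We denote the image of $\beta$ in $[E_P,O]$ also by $\beta$. Replacing $m$ and $\beta$ by a multiple, we may assume that
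$$\hbox{$\beta$ is the image of an element $\gamma\in2\,\Nc(E_P)$.}\leqno(2.1.5)$$
\sk
Let $\Lambda$ be the free abelian group on the symbols $h,H_1,H_2,H_3$. By Lemma~2.1\,(b), there are homogeneous polynomials $F_j$ of degree $j$ in $H_1,H_2,H_3$ which represent $U\om_j$ for $1\les j\les8$. Passing to a further multiple, we get families $\DD^+,\DD^-$ as in Lemma~1.4 with $J=8$. The data $m,\beta,\gamma,\theta,\DD^\pm$ are fixed from now on.
\msn
{\bf 2.2.~The varieties $X_i$.} Put $B:=W_P\times\PP^4$, which is simply connected. Given $q$, fix an integer
$$R\ges\max\bigl(6,\,2q\,\kappa_8(B)\bigr).\leqno(2.2.1)$$
Let $A:=h+H_1+H_2+H_3$. For $0\les i\les R$, let $\DD_i$ be the family consisting of $R-i$ copies of $\DD^+$, of $i$ copies of $\DD^-$, of one positive element $D'$ independent of $i$, and of $27A$. The number $k$ of its members, their sum, and their product are independent of $i$. We choose $D'$ so that
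$$(k+1)h-\textstyle\sum_{D\in\DD_i}D\,\in\,2\Lambda.\leqno(2.2.2)$$
\sk
Now view $h$ as the hyperplane class of $\PP^k$. Each positive $D\in\Lambda$ defines a base point free linear system on $P\times\PP^k$. By Lemma~2.1\,(a), the curves contracted by it are exactly the fibers of $S_P\times\PP^k\to\PP^1_t\times\PP^k$. Let
$$Y_i\subset P\times\PP^k$$
be the intersection of general members of the systems $|D|$ for $D\in\DD_i$. By the theorem of Bertini, it is smooth of dimension 4 and transversal to $S_P\times\PP^k$. Its homology class is independent of $i$. The restriction of $D$ to $S_P\times\PP^k$ is the pull-back of an ample class on $\PP^1_t\times\PP^k$. Hence
$$S_i:=Y_i\cap(S_P\times\PP^k)=\PP^1_x\times C_i,$$
where $C_i\subset\PP^1_t\times\PP^k$ is a smooth connected complete intersection curve. The class of $C_i$ is independent of $i$, and so is its genus by adjunction. Let $d>0$ be the degree of $C_i\to\PP^1_t$. We have topologically
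$$TY_i|_{S_i}\cong TC_i\oplus T\PP^1_x\oplus\Lc_1\oplus\Lc_2,\qquad\textstyle\int_{S_i}xt=d.\leqno(2.2.3)$$
\msn
{\bf Lemma~2.2.} {\it The $Y_i$ can be chosen so that the inclusion
$$Y_i\setminus S_i\,\to\,(P\setminus S_P)\times\PP^k$$
is $4$-connected, and $Y_i\setminus S_i$ has four copies of $S^4\times S^4$ as connected summands.}
\msn
{\it Proof.} If a smooth variety of dimension $r$ is mapped to a projective space with finite fibers, the inclusion of the inverse image of a general hyperplane is $(r-1)$-connected, see \cite[Part~II, 1.2]{GM4}. Applying this to the $k$ divisors one after another, we get the first assertion.
\sk
Take the divisor in $|27A|$ last, and let $Y^+$ be the fivefold cut out by the others. Choose two points of $Y^+$ outside $S_P\times\PP^k$ at which the morphism defined by $|A|$ is an immersion, and which have distinct images. Forms of degree 27 have arbitrary 13-jets at two given points. So some member of $|27A|$ cuts out on $Y^+$ a hypersurface having at both points the singularity
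$$z_0^7+z_1^3+z_2^2+z_3^2+z_4^2,$$
which has Milnor number 12 and is therefore 13-determined. We take a general member close to this one. Then $Y_i\setminus S_i$ contains two disjoint copies of the Milnor fiber. The latter is 3-connected and parallelizable, and its intersection form is the sum of $\pm E_8$ and two hyperbolic planes. By the Whitney trick, each hyperbolic plane gives a connected summand $S^4\times S^4$. This proves Lemma~2.2.
\ms
It follows that $Y_i$ is connected and simply connected. It is spin by (2.2.2). Let $Y_i\to X_i$ be the Stein factorization of the morphism defined by $|A|$. Then $X_i$ is a normal projective fourfold, and the fibers which are not points are the lines $\PP^1_x\times\{z\}$ for $z\in C_i$. These lie over a subset of codimension 3. So $Y_i\to X_i$ is a small resolution.
\sk
Let $N_i$ be a small closed tubular neighborhood of $S_i$, with boundary $E_i$, and let $W_i$ be the closure of its complement. The projection $p_i:E_i\to C_i$ is a bundle with fiber $M$. A disc bundle with its zero section collapsed is the cone on its boundary. Hence there is a homeomorphism
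$$X_i\cong W_i\cup_{E_i}\Cyl(p_i).\leqno(2.2.4)$$
\msn
{\bf 2.3.~Characteristic numbers.} The tangent bundle of $Y_i$ is stably the restriction of
$$\tau_i:=TP+\nu_i\qquad\hbox{with}\qquad\nu_i:=(k+1)\,\OO(h)-\OO-\textstyle\sum_{D\in\DD_i}\OO(D).$$
By the choice of $\DD^\pm$ and (2.1.4), we have
$$s_j(\tau_i)=s_j(\tau_0)+i\,s_j(\theta)\qquad(1\les j\les8).\leqno(2.3.1)$$
For $\varphi$ as in (1.1.1), put $\om_\varphi:=\sum_ja_j\om_j$. Since $U^2=0$, we have $\varphi(i\theta)=1+im\,U\om_\varphi$. As the $Y_i$ are homologous, we get
$$\varphi[Y_i]-\varphi[Y_0]=im\int_{S_0}\om_\varphi\,\varphi(TY_0|_{S_0}).\leqno(2.3.2)$$
\sk
For the Ochanine class, (2.1.1) and (2.2.3) give $\varphi(TY_i|_{S_i})=1+16a_2\,xt$. Using (1.1.2) and (2.1.3), we then obtain for every $i$
$$\int_{S_i}\om_\varphi\,\varphi(TY_i|_{S_i})=d\,(112\,a_2^2+160\,a_4)=16\,d\,(\delta^2-\ep).\leqno(2.3.3)$$
This vanishes for the $L$-class. By (2.3.2) it implies
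$$\Och[Y_i]-\Och[Y_0]=16\,imd\,(\delta^2-\ep).\leqno(2.3.4)$$
\sk
For the total Chern class, we have
$$\om_\varphi=-\tfrac72-7x-6t-40\,xt,\qquad c(T\PP^1_x\oplus\Lc_1\oplus\Lc_2)=1-2x-2t-4\,xt.$$
The product of these two classes is $-\tfrac72+t$. So the integrand in (2.3.2) is pulled back from $C_0$, and the integral vanishes. Thus $\chi(Y_i)$ is independent of $i$. Since the same holds for $\chi(S_i)$, we conclude that
$$\hbox{$\chi(W_i)$ is independent of $i$.}\leqno(2.3.5)$$
\msn
{\bf 2.4.~Proof of Theorem~2.} Property (b) holds for all the $Y_i$ by 2.2 and (2.3.4). (For its last assertion, note that the signature and $p_1^2$ span the Pontryagin numbers in real dimension 8.) It remains to show that $q$ of the varieties $X_0,\dots,X_R$ are homeomorphic.
\msn
{\it Step 1. The structures near $S_i$.} Put $\Si:=\PP^1_t\times\PP^4$. Deform the inclusion $C_i\subset\PP^1_t\times\PP^k$ to a map $g_i:C_i\to\Si$, keeping the first component. By transversality we can identify
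$$N_i=C_i\times_{\PP^1_t}N_P.\leqno(2.4.1)$$
Since $\PP^4\subset\PP^k$ is 9-connected, the inclusion of $Y_i$ can then be deformed to a map
$$f_i:Y_i\to P\times\PP^4$$
whose restriction to $N_i$ is given by (2.4.1) and $g_i$, and which sends $W_i$ to $B$. We choose the deformation so that the inverse image of $S_P$ remains equal to $S_i$, and so that on $S_i$ it is induced by the deformation on $C_i$. The map $W_i\to B$ is then 4-connected by Lemma~2.2.
\sk
From now on $\tau_i$ denotes the restriction to $P\times\PP^4$. The normal bundle sequence of $Y_i$ gives an isomorphism $b_i:TY_i\cong f_i^*\tau_i$. The restriction of $\nu_i$ to $N_P\times\PP^4$ is the pull-back of a bundle $\nu_i'$ on $\Si$. So we have there
$$\tau_i=T^{\rm v}\oplus\tau_i'\qquad\hbox{with}\qquad\tau_i':=T\PP^1_t+\nu_i',$$
where $T^{\rm v}$ is the tangent bundle along the fibers of $N_P\to\PP^1_t$. The normal bundle sequence of $C_i$ gives an isomorphism $b_i':TC_i\cong g_i^*\tau_i'$. On $S_i$ the isomorphism $b_i$ is, up to homotopy, the sum of $b_i'$ and the identity of $T^{\rm v}$, since $C_i$ is cut out by the restrictions of the equations of $Y_i$. The same then holds on $N_i$, which retracts to $S_i$.
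\msn
{\it Step 2. Comparison of the $\tau_i$.} The variety $P\times\PP^4$ has complex dimension 8 and only even-dimensional cells. So (2.3.1) gives an isomorphism of complex bundles $\tau_i\cong\tau_0\oplus i\theta$ on it. The trivializations of $\theta$ on $N_P$ and $W_P$ yield isomorphisms
$$\iota_N:\tau_i\cong\tau_0\,\,\,\hbox{on}\,\,\,N_P\times\PP^4,\qquad\iota_W:\tau_i\cong\tau_0\,\,\,\hbox{on}\,\,\,B,$$
which differ on $E_P\times\PP^4$ by $\pm i\beta$. Since $\theta$ is trivial on $S_P$, there is also a complex isomorphism $\tau_i'\cong\tau_0'$ on $\Si$. Its sum with the identity of $T^{\rm v}$ is homotopic to $\iota_N$, because $K^{-1}(N_P\times\PP^4)=0$.
\sk
We now have a $(\Si,\tau_0')$-structure on $C_i$, and a $(B,\tau_0)$-structure $(f_i,\iota_Wb_i)$ on $W_i$. The boundary $E_i$ carries two $(B,\tau_0)$-structures with the same underlying map. The {\it outer} one is the restriction of that on $W_i$. The {\it inner} one is $(f_i,\iota_Nb_i)$, and is induced from the structure on $C_i$ via (2.4.1). They differ by $\pm if_i^*\beta\in[E_i,O]$.
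\msn
{\it Step 3. Correction of the boundary.} We apply Proposition~1.3\,(ii) to $p_i:E_i\to C_i$ and $\pm if_i^*\gamma$. The map $C_i\to\PP^1_t$ is null-homotopic on the complement $C_+$ of a disc. Lifting a null-homotopy, we get a trivialization $C_+\times M$ for which the map to $E_P$ is homotopic to the projection onto a fiber $M$. So condition (ii) follows from (2.1.5).
\sk
To compute $\sg(f_i^*\beta)$, view $E_i\times I$ as a collar in $Y_i$. The bundle $\eta_{f_i^*\beta}$, extended trivially over both sides, is $\pm f_i^*\theta$. Hence
$$\sg(f_i^*\beta)=\pm\bigl\langle L(TY_i)\,(L(f_i^*\theta)-1),[Y_i]\bigr\rangle=\pm m\int_{S_i}\om_L\,L(TY_i|_{S_i})=0,$$
by (2.3.3) with $\delta=\ep=1$.
\sk
Let $V_i$ be the resulting cobordism. Map it to $B$ through $E_i$. By Proposition~1.3\,(a), with the appropriate choice of sign, it has a $(B,\tau_0)$-structure which is the outer one at the first end and the inner one at the second. Put
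$$W_i':=W_i\cup V_i.$$
This is a $(B,\tau_0)$-manifold whose boundary is $E_i$ with the inner structure. It is homotopy equivalent to $W_i$, and its map to $B$ is 4-connected. By Proposition~1.3\,(b) and (2.2.4), there is an orientation-preserving homeomorphism
$$X_i\cong W_i'\cup_{E_i}\Cyl(p_i).\leqno(2.4.2)$$
\msn
{\it Step 4. Identification of the boundaries.} The bundle $\tau_0'$ is spin by (2.2.2), and its spin structure is unique. For a closed oriented surface $C$ and a map $g:C\to\Si$, the homotopy classes of oriented isomorphisms $TC\cong g^*\tau_0'$ correspond bijectively to the spin structures on $C$, both being torsors under $[C,SO]=H^1(C,\Z/2)$. The homotopy class of $g$ is determined by $g_*[C]$. Moreover, spin surfaces of a given genus are classified up to diffeomorphism by the Arf invariant, see \cite{At}, \cite{Jo}.
\sk
The genus of $C_i$ and the class $g_{i*}[C_i]$ are independent of $i$. By (2.2.1), there is therefore a set $\mathcal I$ of more than $q\,\kappa_8(B)$ indices for which the $C_i$ are mutually diffeomorphic, compatibly with their $(\Si,\tau_0')$-structures up to homotopy. Fix $o\in\mathcal I$. For each $i\in\mathcal I$, choose such a diffeomorphism $C_i\cong C_o$ together with a homotopy of structures.
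\sk
Lifting the homotopy to the bundle $N_P\to\PP^1_t$, we get an isomorphism of fiber bundles
$$(N_i,E_i)\cong(N_o,E_o)\quad\hbox{over}\,\,\,C_i\cong C_o,\leqno(2.4.3)$$
a homotopy between the two maps of pairs to $(N_P,E_P)\times\PP^4$, and over it a homotopy between the inner structures. Changing the structure of $W_i'$ on a collar by this homotopy, we may assume that the $W_i'$ for $i\in\mathcal I$ all have the same boundary $E_o$ as $(B,\tau_0)$-manifolds.
\msn
{\it Step 5. Conclusion.} For $i\in\mathcal I$, put
$$\xi_i:=[W_i'\cup_\partial-W_o']\,\in\,\Om_8(B,\tau_0).$$
The closed manifold $W_i'\cup N_o$ maps to $P\times\PP^4$. By Step~4, this map is homotopic to the composition of $f_i$ with the degree one map $W_i\cup V_i\cup N_i\to Y_i$ which collapses $V_i$ onto $E_i$. So the image of $\xi_i$ in $H_8(P\times\PP^4,\Z)$ is
$$f_{i*}[Y_i]-f_{o*}[Y_o].$$
This is zero, since the $Y_i$ are homologous in $P\times\PP^k$ and $\PP^4\subset\PP^k$ is 9-connected. On the other hand, $H_8(B,\Z)\to H_8(P\times\PP^4,\Z)$ is injective, since the Thom isomorphism gives
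$$H_9(P\times\PP^4,B;\Z)=H_5(S_P\times\PP^4,\Z)=0.$$
Hence all the $\xi_i$ lie in the kernel considered in (1.2.1), which has at most $\kappa_8(B)$ elements. So at least $q$ of them coincide.
\sk
If $\xi_i=\xi_j$, then $[W_i'\cup_\partial-W_j']=\xi_i-\xi_j=0$. The other hypotheses of Theorem~1.2 hold by Lemma~2.2 and (2.3.5). We thus get an orientation-preserving diffeomorphism $W_i'\cong W_j'$ which extends the bundle isomorphism $E_i\cong E_j$ given by (2.4.3). A bundle isomorphism extends to the mapping cylinders. So $X_i\cong X_j$ by (2.4.2), and Theorem~2 is proved.
\msn
{\bf Remark~2.4.} The equalities $\ell_1\ell_2=0$ and $\ell_1^2+\ell_2^2\ne0$ cannot both hold if the two line bundles have degree $-1$ on the contracted lines. This is why we use the normal bundle $\OO(-1)\oplus\OO(-3)$ instead of that of an ordinary double point.
\msn
{\bf 2.5.~Proofs of Theorem~1 and Corollaries~1 and 2.} The Euler characteristic and the signature are topological, as explained in the introduction. Conversely, let $\varphi$ be topological. The identity of a smooth variety is a small resolution. So Theorem~1.1a applies, and after subtracting a multiple of the Euler characteristic we may assume that $\varphi$ is a Pontryagin number, with $n$ even.
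\sk
Let $\mathcal J\subset\Om^{SO}_*\otimes\Q$ be spanned by the differences $[Y]-[Y']$ of small resolutions of normal projective varieties which are homeomorphic preserving the orientation. This is an ideal, since we can multiply such examples by projective spaces. It contains an element with $s_r\ne0$ in each even complex dimension $r\ges6$ by Theorem~1.1b. It also contains one for $r=4$. Indeed, for the varieties of Theorem~2 we have by (2.3.1)
$$s_4[Y_i]-s_4[Y_j]=160\,(i-j)\,md\ne0\qquad(i\ne j).$$
So $(\Om^{SO}_*\otimes\Q)/\mathcal J$ is generated as an algebra by $[\PP^2]$, and has dimension at most one in each degree. Both $\varphi$ and the signature factor through it, and the signature is nonzero on $(\PP^2)^{n/2}$. Hence $\varphi$ is a multiple of the signature. This proves Theorem~1.
\sk
Let $\varphi$ be as in Corollary~1. Considering varieties of dimension $k$, we get a topological Chern number. As the Chern numbers are linearly independent, Theorem~1 shows that $\varphi$ is the sum of $a\,c_k$ and a multiple of the $L$-polynomial, with $a\in\Q$. On $(\PP^1)^{k+1}$, complex conjugation in two of the factors preserves the orientation and the Pontryagin classes, but not $c_k$. So $a=0$, which proves Corollary~1.
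\sk
Suppose finally that a lifting as in Corollary~2 exists. The self-intersection number of its component in ${\rm IH}^4(X_i,\Q)$ is then an oriented homeomorphism invariant of $X_i$, and equals $p_1^2[Y_i]/9$. This contradicts Theorem~2, and Corollary~2 follows.
\msn
{\bf 2.6.~Proof of Theorem~3.} We repeat the construction with the curve $\PP^1_t$ replaced by a point. Let $S_P:=\PP^2$ with hyperplane class $x$, and let $P$ be the fiber product over $S_P$ of four copies of the projective completion of $\OO(-1)$. Thus $\dim P=6$, and
$$u_j=v_j-x,\qquad v_jx=v_j^2\qquad(1\les j\les4).$$
Put $H_j:=v_j$ and $U:=u_1u_2u_3u_4$. The $H_j$ are base point free, and, as in Lemma~2.1, the curves on which they all have degree 0 are those contained in $S_P$. We have $U|_{S_P}=0$ and $U^2=0$ for reasons of dimension. Moreover $U$ lies in the ideal $(v_1,\dots,v_4)$, which is contained in the subalgebra generated by the $H_j$. Set
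$$\om_4:=248,\qquad\om_5:=-785\,x,\qquad\om_6:=2058\,x^2,$$
and $\om_j:=0$ otherwise. Choose $m,\beta,\gamma,\theta,\DD^\pm$ as in 2.1, now with $J=12$.
\sk
Put $B:=W_P\times\PP^6$ and $A:=h+\sum_jH_j$. Define $Y_i\to X_i$ as in 2.2, using $\kappa_{12}(B)$ in (2.2.1). Now $C_i\subset\PP^k$ is a finite set whose cardinality $d$ is independent of $i$, and $S_i=\PP^2\times C_i$. The morphism $Y_i\to X_i$ contracts these $d$ planes to points, and is an isomorphism elsewhere. So it is small, and the singularities of $X_i$ are isolated. The proof of Lemma~2.2, with two more squares added to the singularity, shows that $W_i\to B$ is 6-connected and that $W_i$ has four connected summands $S^6\times S^6$.
\sk
On each plane, $TY_i$ restricts topologically to $T\PP^2\oplus\OO(-1)^{\oplus4}$. This bundle has $s_2=7x^2$ and total Chern class $1-x-3x^2$. Formula (2.3.2) holds as before. For the total Chern class we have $\om_\varphi=-62-157x-343x^2$, and the coefficient of $x^2$ in
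$$(-62-157x-343x^2)(1-x-3x^2)$$
is $186+157-343=0$. So $\chi(Y_i)$ and $\chi(W_i)$ are independent of $i$. For the Ochanine class, (1.1.2) gives
$$\int_{\PP^2}\om_\varphi\,\varphi(TY_i|_{\PP^2})=1736\,a_2a_4+2058\,a_6=\tfrac{56}{3}\,\delta\,(\delta^2-\ep).\leqno(2.6.1)$$
This is nonzero for the $\widehat A$-class. Hence the numbers $\widehat A[Y_i]$ are distinct.
\sk
It remains to follow 2.4, with $\Si:=\PP^6$ and with $P\times\PP^6$ in place of $P\times\PP^4$. Steps~1 and 2 are unchanged. The boundary $E_i$ consists of $d$ copies of the simply connected 11-manifold $E_P$. We have $\sg(\beta)=0$, since (2.6.1) vanishes for the $L$-class. So Step~3 is carried out by applying Proposition~1.3\,(i) to each copy. In Step~4 there is no Arf invariant, because any two sets of $d$ positively oriented points have homotopic $(\Si,\tau_0')$-structures. In Step~5 we use
$$H_{13}(P\times\PP^6,B;\Z)=H_5(\PP^2\times\PP^6,\Z)=0,$$
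and apply Theorem~1.2 with $n=6$. We conclude that $q$ of the $X_i$ are mutually homeomorphic, preserving the orientation. This proves Theorem~3.
\msn
{\bf Remark~2.6.} The dimensions in Theorems~2 and 3 are the smallest possible. In complex dimension at most 3, and in dimension 5, every Pontryagin number is a multiple of the signature. Let $X$ be a normal projective fourfold with isolated singularities, $\pi:Y\to X$ a small resolution, and $F\subset X$ any finite set containing the singular points. Then $\pi$ is an isomorphism over $X\setminus F$, and $\dim\pi^{-1}(F)\les1$. So the maps
$$H^4_c(X\setminus F,\Q)\to H^4(Y,\Q)\to H^4(X\setminus F,\Q)$$
are bijective. The number $p_1^2[Y]$ can thus be computed on the oriented manifold $X\setminus F$, and it is a homeomorphism invariant among such varieties by \cite{No}.

\end{document}
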